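# Molecular phase of strongly coupled Bose-Fermi mixtures in two dimensions: exact results at low density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously the low-density ground state of a two-dimensional mixture of bosons and fermions of equal mass with zero-range attraction. The bosons repel each other through a potential $\lambda/r^p$ with $p>2$. We prove that there is a finite, positive critical repulsion $\lambda_c$ above which no cluster of any size binds below the molecular threshold. For $\lambda>\lambda_c$ the ground state consists, to leading order, of a Fermi sea of molecules and a Fermi sea of excess fermions at every density ratio $0<n_B/n_F\le1$. The atom-molecule hybridization vanishes relative to the Fermi energy. The molecular phase thus extends to $n_F/n_B=1$, instead of the value $2.22$ estimated from the functional renormalization group, and the finite hybridization found in $T$-matrix theory is absent. For $\lambda<\lambda_c$ and $n_B<n_F$, clusters replace the molecular phase. The proofs use no truncation of many-body correlations.

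## I. Introduction

A boson and a fermion that attract each other in two dimensions always form a bound state. This composite fermion is a Feshbach molecule in cold atoms and a trion in atomically thin semiconductors. At finite density its formation competes with Bose condensation. Theory in three dimensions predicts a molecular phase with two Fermi surfaces, as well as mixed phases in which a condensate hybridizes molecules and atoms [2]. A transition from a polaronic condensate to a molecular Fermi gas has been observed [3].

The two-dimensional phase diagram was studied by von Milczewski, Rose and Schmidt [1] with the functional renormalization group (fRG). They found a molecular phase for binding energies $\epsilon_B$ large compared with the Fermi energy $\epsilon_F$. In their calculation this phase gives way to a mixed phase well before the boson density $n_B$ reaches the fermion density $n_F$. Their mean-field description of the boundary approaches the origin of the density plane with slope $n_F/n_B\approx2.22$.

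Later work has not settled the question. The $T$-matrix theory of Pisani *et al.* [4] gives a hybridization that stays finite at strong coupling for all $0<n_B<n_F$. Those authors caution that their approximation overestimates the atom-molecule repulsion. Unequal masses [5], quantum Monte Carlo methods [6] and mechanical stability [7] have also been considered.

There is a further difficulty. Without repulsion between the bosons, two molecules can lower their energy by forming a boson-boson-fermion trimer [8]. The phases in Refs. [1,4] are obtained with such clusters left out. Bazak and Petrov [9] showed numerically that repulsion closes the cluster channels for two and three molecules, and left larger numbers open. The existence of a molecular ground state requires that all these channels be closed.

The available rigorous bounds do not provide this. For one impurity and $M$ fermions, Griesemer and Linden [10] obtained a lower bound independent of $M$ when the impurity is more than $1.225$ times heavier than a fermion. For equal masses, a recent theorem of Goto [11] gives the bound $-\epsilon_B\sqrt M$. Neither result treats many bosons.

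In this work we prove that a finite repulsion closes all cluster channels. We then derive the molecular phase from the many-body Hamiltonian, down to the exact threshold of cluster formation. Table I summarizes the outcome.

| Approach | Clusters with several bosons | Prediction for $\epsilon_F/\epsilon_B\to0$ |
|---|---|---|
| fRG [1] | omitted | molecular phase for $n_B/n_F\lesssim0.45$ |
| $T$-matrix [4] | omitted | finite hybridization for $0<n_B/n_F<1$ |
| This work, $\lambda>\lambda_c$ | proved unbound | two Fermi seas and vanishing hybridization for $0<n_B/n_F\le1$ |
| This work, $\lambda<\lambda_c$ | bound | no molecular ground state for $0<n_B/n_F<1$ |

*Table I. Predictions for the low-density region of the phase diagram.*

In Sec. II we define the model and state the results. Section III treats a single boson. In Sec. IV we pass to finite boson density and obtain the threshold and the energy. Momentum distributions and the condensate are treated in Sec. V, and Sec. VI discusses the implications and limitations.

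## II. Model

### A. Hamiltonian

We consider $N_F$ spinless fermions at positions $x_i$ and $N_B$ bosons at positions $y_\alpha$, in a square of side $L$ with hard walls. In units $\hbar=2m=\epsilon_B=1$,

$$
H=-\sum_i\Delta_{x_i}-\sum_\alpha\Delta_{y_\alpha}+\sum_{i,\alpha}U_\delta(x_i-y_\alpha)+\lambda\sum_{\alpha<\beta}\frac1{|y_\alpha-y_\beta|^{p}} . \tag{1}
$$

The exponent $p>2$ is fixed. The cases $p=3$ and $p=6$ describe dipolar and van der Waals repulsion.

The attraction is a square well of radius $\delta$, tuned to have binding energy $1$. For small $\delta$ it has exactly one bound state. As $\delta\to0$, this state converges to $u(r)=K_0(r/\sqrt2)/\sqrt{2\pi}$. At $\lambda=0$, Eq. (1) is a regularization of the contact model of Ref. [1].

Let $E(N_B,N_F,L)$ be the lower limit of the ground-state energy as $\delta\to0$. The critical repulsion is

$$
\lambda_c=\inf\{\lambda>0:\ E(N_B,N_F,L)\ge-N_B\ \text{ for all }N_B,N_F,L\}. \tag{2}
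$$

We write $N=N_F$, $n=n_F$ and $\gamma=n_B/n_F$. Since $\epsilon_F=4\pi n$, strong binding and low density are the same limit.

Limits are taken in the following order: first $\delta\to0$, then $L\to\infty$ at fixed densities, and finally $n\to0$ at fixed $\gamma$, $\lambda$ and $p$. Asymptotic statements hold for every limit point of the first two limits. Inequalities for $H$ are understood up to errors that vanish in the first limit. The positive constants $c$ and $C$ never depend on $N_B$, $N_F$, $L$ or $n$.

### B. Observables and main results

Let $\psi$ and $\phi$ be the fermion and boson fields, and let $\psi(f)$ annihilate a fermion in the orbital $f$. A molecule at $y$ is annihilated by $t(y)=\phi(y)\psi(u(\cdot-y))$. For $k\in\mathbb R^2$ we set $\psi_k=L^{-1}\int e^{-ik\cdot x}\psi(x)\,d^2x$, with the integral over the box, and define $\phi_k$ and $t_k$ in the same way. In a normalized ground state $\Psi$, the occupations and the condensate density are

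$$
\mathcal N_\psi(k)=\|\psi_k\Psi\|^2,\qquad \mathcal N_t(k)=\|t_k\Psi\|^2,\qquad n_0=L^{-2}\|\phi_0\Psi\|^2 .
$$

The hybridization energy is defined by $\Delta_0^2=8\pi n_0$, which is Eq. (28) of Ref. [4] in our units.

**Theorem 1 (threshold).** *The critical repulsion satisfies $0<\lambda_c<\infty$. If $0\le\lambda<\lambda_c$ and $0<\gamma<1$, then $E/L^2\le-n_B-cn$ for small $n$.*

**Theorem 2 (energy).** *If $\lambda>\lambda_c$ and $0<\gamma\le1$, then*

$$
E/L^2=-n_B+\pi n_B^2+2\pi(n_F-n_B)^2+o(n^2). \tag{3}
$$

**Theorem 3 (Fermi seas and condensate).** *Let $\lambda>\lambda_c$ and $0<\gamma\le1$. Put $k_t^2=4\pi n_B$ and $k_\psi^2=4\pi(n_F-n_B)$. Every ground state satisfies*

$$
\int\big|\mathcal N_t(k)-\Theta(k_t-|k|)\big|\,d^2k=o(n),\qquad
\int_{|k|\le n^{1/8}}\big|\mathcal N_\psi(k)-\Theta(k_\psi-|k|)\big|\,d^2k=o(n), \tag{4}
$$

*and $n_0=o(n^2)$. In particular, $\Delta_0/\epsilon_F\to0$.*

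The window $|k|\le n^{1/8}$ is much wider than the Fermi seas. It only excludes the internal momenta of the bound fermions.

### C. Basic inequalities

We use three standard tools.

**Localization.** For nonnegative Lipschitz weights with $\sum_A\chi_A^2=1$, the IMS formula [12] reads

$$
\langle\Psi,H\Psi\rangle=\sum_A\langle\chi_A\Psi,H\chi_A\Psi\rangle-\Big\langle\Psi,\sum_A|\nabla\chi_A|^2\,\Psi\Big\rangle. \tag{5}
$$

For a product of partitions the last terms add, because the cross terms vanish. If $w^2=\sum'\chi_A^2$ is a partial sum and $D$ is a directional derivative, the Cauchy-Schwarz inequality gives

$$
{\sum}'\|D(\chi_A\Psi)\|^2\ge\|D(w\Psi)\|^2 . \tag{6}
$$

**Lieb-Thirring inequality** [13]. Let $T$ be the kinetic energy of the fermions. For any antisymmetric state $v$ and any $W\ge0$,

$$
\Big\langle v,\sum_iW(x_i)v\Big\rangle\le C\|W\|_2\,\|v\|\,\|T^{1/2}v\| . \tag{7}
$$

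**Hardy inequality.** Let $h(r)=[(1+r)\ln(e+r)]^{-2}$, and let $s(x)$ be the distance from $x$ to a finite set of points. Then

$$
h(s)\le C\,[-\Delta+\Theta(2-s)]. \tag{8}
$$

To see this, follow each ray of each Voronoi cell, cut the wave function off between $s=1$ and $s=2$, and apply the one-dimensional Hardy inequality in the variable $\ln s$. This use of nearest-neighbor cells goes back to Dyson [14].

Our cutoffs are chosen to match $h$. For $3\le a<b$, let $\theta_{a,b}(r)$ rise from $0$ at $r\le a$ to $\pi/2$ at $r\ge b$, linearly in $\ln\ln r$. Then

$$
\theta_{a,b}'(r)^2\le\frac{C\,h(r)}{\ln^2(\ln b/\ln a)} . \tag{9}
$$

## III. Quantum impurity limit

We first show that a molecule repels any number of additional fermions. This repulsion will pay for the localization errors at finite boson density.

### A. Contact amplitude

Let $H_M$ be the zero-range Hamiltonian of one boson and $M\ge1$ fermions in the plane. With $P$ the total momentum, we write

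$$
H_M+1=\frac{P^2}{M+1}+\mathcal K_M .
$$

Thus $\mathcal K_M$ is the internal energy measured from the molecule. For a lone boson we set $\mathcal K_0=1$.

A state $\Psi$ in the form domain has a contact amplitude $\xi(z)$, which is a state of $M-1$ fermions depending on the contact point $z$. With the heat kernel $q_\tau(x)=e^{-x^2/4\tau}/4\pi\tau$, define

$$
F_\tau(y)=\int d^2z\;q_\tau(y-z)\,\psi^\dagger\big(q_\tau(\cdot-z)\big)\,e^{-\tau T}\xi(z). \tag{10}
$$

For every $\mu>0$ one has $\Psi=\Psi_{\rm reg}+\int_0^\infty e^{-\mu\tau}F_\tau\,d\tau$, where $\xi$ is independent of $\mu$. The energy $\mathcal E_\mu=\langle\Psi,(H_M+\mu)\Psi\rangle$ is

$$
\mathcal E_\mu=\langle\Psi_{\rm reg},(H_{\rm free}+\mu)\Psi_{\rm reg}\rangle+\int_0^\infty d\tau\left[\frac{e^{-\tau}\|\xi\|^2}{8\pi\tau}-e^{-\mu\tau}\|F_{\tau/2}\|^2\right]. \tag{11}
$$

This is the standard quadratic form [10,15,16], with the free resolvent written as a Laplace integral. For $M=1$, the integral gives $(8\pi)^{-1}\ln(\mu+Q^2/2)$ at pair momentum $Q$.

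Following the idea of Refs. [10,17], we bound the exchange energy by the kinetic energy of the additional fermions. Here this is done separately at each $\tau$. Let

$$
G_z=(4\pi\tau)^{1/2}q_{\tau/2}(\cdot-z),\qquad \zeta(z)=e^{-\tau T/2}\xi(z),\qquad \hat n(f)=\psi^\dagger(f)\psi(f).
$$

The Gaussians $G_z$ are normalized.

**Lemma 1.** *For all $M$ and $\tau$,*

$$
\frac{\|\xi\|^2}{8\pi\tau}-\|F_{\tau/2}\|^2\ge\frac c\tau\,\mathcal D_\tau,\qquad
\mathcal D_\tau=\int d^2z\,\big\langle\zeta(z),[e^{\tau T}-1+\hat n(G_z)]\,\zeta(z)\big\rangle . \tag{12}
$$

*Proof.* With $\omega=\langle G_z,G_{z'}\rangle=e^{-|z-z'|^2/4\tau}$,

$$
\|F_{\tau/2}\|^2=\frac1{(4\pi\tau)^2}\iint d^2z\,d^2z'\;\omega\,\big\langle\psi^\dagger(G_z)\zeta(z),\psi^\dagger(G_{z'})\zeta(z')\big\rangle .
$$

For fixed $z\ne z'$, the two Gaussians span the orthonormal modes $G_z$ and $v=(G_{z'}-\omega G_z)/\sqrt{1-\omega^2}$.

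The operator $\psi^\dagger(G_z)$ annihilates the part of $\zeta(z)$ in which $G_z$ is occupied. It maps the part with both modes empty to the singly occupied sector, where the overlap carries a factor $\omega$. It maps the part with only $v$ occupied to the doubly occupied sector. The same holds with $z$ and $z'$ interchanged. The modulus of the scalar product is therefore at most the average, over this interchange, of the expectation in $\zeta(z)$ of

$$
[1-\hat n(G_z)]\,[\omega+(1-\omega)\hat n(v)]\le\omega-\omega\,\hat n(G_z)+(1-\omega)\hat n(v).
$$

In polar coordinates about $z$ we have $\omega\,d^2z'=2\tau\,d\omega\,d\vartheta$. Hence

$$
\|F_{\tau/2}\|^2\le\frac1{8\pi\tau}\int d^2z\,\Big\langle\zeta(z),\Big[1-\hat n(G_z)+2\sum_i\mathcal A_i\Big]\zeta(z)\Big\rangle ,
$$

where $\mathcal A$ is the one-body operator

$$
\mathcal A=\int_0^1\frac{d\omega}{1+\omega}\int\frac{d\vartheta}{2\pi}\,|G_{z'}-\omega G_z\rangle\langle G_{z'}-\omega G_z| .
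$$

Appendix A proves that

$$
\mathcal A\le\kappa\,\big[\,|G_z\rangle\langle G_z|+e^{\tau k^2}-1\big]\quad\text{for some }\kappa<\tfrac12 . \tag{13}
$$

Since $\sum_i(e^{\tau k_i^2}-1)\le e^{\tau T}-1$ and $\|\xi\|^2=\langle\zeta,e^{\tau T}\zeta\rangle$, Eq. (12) follows with $c=(1-2\kappa)/8\pi$. ∎

For $\mu\ge1$, both terms of Eq. (11) are therefore nonnegative, and the second is at least $\|\xi\|^2\ln\mu/8\pi$. Using also $F_\tau=e^{-\tau H_{\rm free}/2}F_{\tau/2}$, we obtain

$$
\|\xi\|^2\le8\pi\mathcal E_\mu\ \ (\mu\ge3),\qquad \|F_\tau\|\le C\tau^{-1/2}\|\xi\|,\qquad \|T^{1/2}F_\tau\|\le C\tau^{-1}\|\xi\| . \tag{14}
$$

Moreover, there is a $\tau_0\in[1,2]$ with $\mathcal D_{\tau_0}\le C\mathcal E_1$.

### B. Atom-molecule repulsion

Let $r_{\min}$ be the distance from the boson to the nearest fermion, with $r_{\min}=\infty$ for $M=0$. Let $S$ be the sum of $h(|x_i-y|)$ over all fermions except the nearest.

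**Lemma 2.** *Uniformly in $M$, $\rho>0$ and $W\ge0$,*

$$
S\le C\mathcal K_M, \tag{15}
$$

$$
\Theta(r_{\min}-\rho)\le C\mathcal K_M+Ce^{-c\rho}, \tag{16}
$$

$$
\sum_iW(x_i-y)\le\mathcal K_M+C(1+\|W\|_2^2). \tag{17}
$$

*Proof.* The case $M=0$ is immediate. All left-hand sides are translation invariant, so it suffices to prove the bounds with $H_M+1$ in place of $\mathcal K_M$. We estimate $\Psi_{\rm reg}$ and $F_\tau$ separately and use the triangle inequality.

*Equation (15).* Take $\mu=1$. The regular part is controlled by Eq. (7), since $h\in L^2$.

For the singular part, write $S=\int_0^\infty|h'(R)|\,(N_R-1)_+\,dR$, where $N_R$ counts the fermions within distance $R$ of $y$. Split an orbital $f$ into its parts inside and outside this disk. Creating the first part raises $N_R$ by one, and creating the second leaves it unchanged. Thus

$$
\|S^{1/2}\psi^\dagger(f)v\|\le\sqrt2\,\|f\|\,\|\hat S_y^{1/2}v\|,\qquad \hat S_y=\sum_ih(|x_i-y|).
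$$

Since $\hat S_y\le(1+|y-z|)^4\hat S_z$, Young's inequality applied to Eq. (10) gives

$$
\|S^{1/2}F_\tau\|\le C\tau^{-1/2}(1+\tau)\,\|\hat S_z^{1/2}e^{-\tau T}\xi\| . \tag{18}
$$

Now write $e^{-\tau T}\xi=\zeta+v$ with $\zeta=e^{-\tau_0T/2}\xi$.

To estimate $\zeta$ we use the one-body bound $h(|x-z|)\le C[k^2+|G_z\rangle\langle G_z|]$, with $G_z$ taken at $\tau_0$. Indeed, Eq. (8) and the Poincaré inequality control a function after subtraction of its mean over the disk of radius 2. Because $G_z/\sqrt h\in L^2$, this mean is controlled by the gradient and the overlap with $G_z$. It follows that $\langle\zeta,\hat S_z\zeta\rangle\le C\mathcal D_{\tau_0}$.

To estimate $v$, note that $\mathcal D_{\tau_0}\ge c\langle\xi,\min(T,1)\xi\rangle$. The spectral theorem then gives

$$
\|v\|\le C(1+\tau)\mathcal D_{\tau_0}^{1/2},\qquad \|T^{1/2}v\|\le C(\tau^{-1/2}+\tau)\mathcal D_{\tau_0}^{1/2}.
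$$

Equations (7) and (18) yield $\|S^{1/2}F_\tau\|\le C(\tau^{-3/4}+\tau^{3/2})\mathcal E_1^{1/2}$. This is integrable against $e^{-\tau}$.

*Equation (16).* Again take $\mu=1$, so that $\|\Psi_{\rm reg}\|^2\le\mathcal E_1$. When $r_{\min}\ge\rho$, the fermion created in Eq. (10) lies at least $\rho$ from $y$. Either it or the boson is then at least $\rho/2$ from $z$. Therefore

$$
\|\Theta(r_{\min}-\rho)F_\tau\|\le C\tau^{-1/2}e^{-c\rho^2/\tau}\|\xi\| .
$$

Integration against $e^{-\tau}$ gives $Ce^{-c\rho}\|\xi\|$. Finally, $\|\xi\|^2\le8\pi(\mathcal E_1+2\|\Psi\|^2)$.

*Equation (17).* For $\mu\ge3$, Eqs. (7) and (14) give

$$
\Big\|\Big(\sum_iW\Big)^{1/2}F_\tau\Big\|\le C\|W\|_2^{1/2}\,\tau^{-3/4}\,\mathcal E_\mu^{1/2}.
$$

Integrating, and applying Eq. (7) to $\Psi_{\rm reg}$, we find $\langle\sum_iW\rangle\le C\|W\|_2\,\mu^{-1/2}\mathcal E_\mu$. Choose $\mu=\max(3,C^2\|W\|_2^2)$. ∎

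Appendix B transfers these bounds to small positive $\delta$.

## IV. Bose-Fermi mixture at finite boson density

### A. Absence of bound clusters

For a given configuration we use three distances:

- $d_\alpha$, from boson $\alpha$ to the nearest other boson;
- $r_\alpha$, from boson $\alpha$ to the nearest fermion;
- $s_i$, from fermion $i$ to the nearest boson.

A fermion is a *spectator* if it is not the nearest fermion of any boson. At most $N_B$ fermions are not spectators. For $\rho\ge1$ define

$$
\mathcal P=\sum_\alpha h(d_\alpha)+\sum_{i\ {\rm spectator}}h(s_i)+\mathcal U,\qquad \mathcal U=\sum_\alpha\Theta(r_\alpha-\rho).
$$

This function penalizes close encounters and unpaired bosons.

**Proposition.** *The threshold $\lambda_c$ is finite. For every $\lambda>\lambda_c$ and all particle numbers,*

$$
H+N_B\ge c\,\mathcal P-CN_Be^{-c\rho}. \tag{19}
$$

The proof localizes each boson on the scale of its nearest-neighbor distance. A related strategy was used for Fröhlich polarons in Ref. [18].

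*Proof.* The case $N_B=1$ is Lemma 2, so let $N_B\ge2$. We first treat large $\lambda$.

*Partition.* Fix a small $\eta>0$ and put $d_0=3^{1+1/\eta}$. Define

$$
\theta(r;d)=\begin{cases}\theta_{(d/3)^\eta,\,d/3}(r),&d\ge d_0,\\ \theta(rd_0/d;\,d_0),&d<d_0.\end{cases}
$$

The disks of radius $d_\alpha/3$ about the bosons are disjoint. Assign fermion $i$ to boson $\alpha$ with weight $\cos\theta(|x_i-y_\alpha|;d_\alpha)$, and call it *outer* with weight $\prod_\alpha\sin\theta(|x_i-y_\alpha|;d_\alpha)$. The product over fermions defines the weights $\chi_A$.

Since $|\partial_d\theta|\le\partial_r\theta$, a fermion at distance $r$ from boson $\alpha$ contributes at most $6(\partial_r\theta)^2$ to the error in Eq. (5). This is bounded by

$$
\begin{cases}\eta'\,h(r)\ \text{ on }\ (d_\alpha/3)^\eta\le r\le d_\alpha/3,&d_\alpha\ge d_0,\\[2pt] C_\eta\,d_\alpha^{-2}\ \text{ on }\ r\le d_\alpha/3,&d_\alpha<d_0,\end{cases} \tag{20}
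$$

where $\eta'=C/\ln^2(1/\eta)$.

Fix an assignment $A$, with $M_\alpha$ fermions attached to boson $\alpha$. The state $\chi_A\Psi$ is antisymmetric within each cluster and among the outer fermions. On this state,

$$
H+N_B\ge\sum_\alpha\Big[\frac{P_\alpha^2}{M_\alpha+1}+\mathcal K_{M_\alpha}\Big]+T_{\rm out}+\Big(\frac\lambda2-1\Big)\sum_\alpha d_\alpha^{-p}. \tag{21}
$$

Here $P_\alpha$ is the total momentum of cluster $\alpha$. The subtraction of 1 accounts for attraction between different groups, which is possible only when $d_\alpha\le C\delta$ (Appendix B).

*Errors from cluster fermions.* The operator $\mathcal K_{M_\alpha}$ acts with the cluster's center of mass $Z_\alpha$ and all other particles held fixed. The distance $\tilde d=\min_{\beta\ne\alpha}|Z_\alpha-y_\beta|$ is then a parameter. On the support of $\chi_A$ it lies between $2d_\alpha/3$ and $4d_\alpha/3$.

Let $S_\alpha$ and $r_{\min}$ refer to the cluster. The first line of Eq. (20) contributes at most

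$$
\eta'\big[S_\alpha+\Theta\big(r_{\min}-(\tilde d/4)^\eta\big)\big]\le C\eta'\mathcal K_{M_\alpha}+Ce^{-c(\tilde d/4)^\eta}.
$$

The second line is bounded by the potential $C_\eta\tilde d^{-2}\Theta(\tilde d/2-r)$ and occurs only for $\tilde d\le2d_0$. By Eq. (17) it contributes at most

$$
\tfrac14\mathcal K_{M_\alpha}+C_\eta(1+\tilde d^{-2})\,\Theta(2d_0-\tilde d).
$$

For small $\eta$, the two contributions together are at most $\frac12\mathcal K_{M_\alpha}+C_\eta d_\alpha^{-p}$.

*Errors from outer fermions.* An outer fermion can have $s_j\le2$ only if its nearest boson has $d_\alpha<d_0$. At fixed boson positions, Eqs. (8) and (7) give

$$
\sum_{j\ {\rm outer}}h(s_j)\le CT_{\rm out}+C\sum_\alpha\Theta(d_0-d_\alpha). \tag{22}
$$

This controls the first line of Eq. (20). By Eq. (7), the second line costs at most $\frac14T_{\rm out}+C_\eta\sum_{d_\alpha<d_0}d_\alpha^{-2}$. For small $\eta$ the total is at most $\frac12T_{\rm out}+C_\eta\sum_\alpha d_\alpha^{-p}$.

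*Remaining energy.* Fix $\eta$ accordingly and choose $\lambda=\lambda_1$ sufficiently large. After all errors are subtracted, Eq. (21) leaves at least

$$
\sum_\alpha\Big[\frac{P_\alpha^2}{M_\alpha+1}+\frac12\mathcal K_{M_\alpha}+d_\alpha^{-p}\Big]+\frac12T_{\rm out}\ge0. \tag{23}
$$

Thus $\lambda_c\le\lambda_1$. Expression (23) also controls each part of $\mathcal P$:

- For $M_\alpha\le1$, Eq. (8) in the variable $y_\alpha$, at fixed relative coordinates, gives $h(d_\alpha)\le C(P_\alpha^2+d_\alpha^{-p})$. For $M_\alpha\ge2$, we have $h(d_\alpha)\le S_\alpha$.
- The spectator sum is at most $\sum_\alpha S_\alpha+2\sum_{\rm outer}h(s_j)$. Indeed, if the nearest fermion of a cluster is a spectator, then some outer fermion in the same disk is nearer still. Equations (15) and (22) now apply.
- The term $\mathcal U$ is controlled by Eq. (16).

Summing over $A$ proves Eq. (19) for $\lambda\ge\lambda_1$.

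*Extension to the threshold.* For $\lambda_c<\lambda<\lambda_1$, choose $\lambda'\in(\lambda_c,\lambda)$. The Hamiltonian at $\lambda$ is a convex combination of those at $\lambda'$ and $\lambda_1$. The first is at least $-N_B$ by Eq. (2), and the second obeys Eq. (19). ∎

Appendix C constructs the trial states that give $\lambda_c>0$ and the remaining statement of Theorem 1. It also proves the upper bound in Eq. (3).

### B. Separation into molecules and free fermions

From now on, $\lambda>\lambda_c$ and $\Psi$ is a ground state. With $\Lambda=\ln(1/n)$ we choose three lengths,

$$
\rho=e^{\Lambda^{1/3}},\qquad \ell_1=e^{\Lambda^{2/3}},\qquad \ell_2=n^{-1/4}.
$$

The first two grow more slowly than any power of $1/n$, while $e^{-c\rho}$ is smaller than any power of $n$. The upper bound and Eq. (19) imply

$$
\langle\mathcal P\rangle\le CnN . \tag{24}
$$

Put $\theta_F=\theta_{\rho,\ell_1}$ and $\theta_B=\theta_{3\ell_1,\ell_2}$. We make a second partition:

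- Fermion $i$ is *free* with weight $\sigma_i=\sin\theta_F(s_i)$, and *bound* with weight $\cos\theta_F(s_i)$.
- Boson $\alpha$ is *isolated* with weight $\sin\theta_B(d_\alpha)$, and *crowded* with weight $\cos\theta_B(d_\alpha)$.

A fermion with $s_i\ge\rho$ is either a spectator or the nearest fermion of a boson counted in $\mathcal U$. By Eq. (9), the localization error is therefore at most $C(\ln\Lambda)^{-2}\langle\mathcal P\rangle=o(nN)$.

Each bound fermion lies within $\ell_1$ of exactly one isolated boson or else within $\ell_1$ of the set of crowded bosons. These alternatives describe separated regions, so distinguishing them costs no energy. We call an isolated boson with exactly one bound fermion a *molecule*.

**Counting.** The number $m_0$ of bosons that are crowded, or isolated without a fermion, is at most $\mathcal P/h(\ell_2)$. The number of bound fermions is at most $N_B+\mathcal P/h(\ell_2)$. Hence at most $m_0+\mathcal P/h(\ell_2)$ isolated bosons carry two or more fermions.

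The weight for the pair $(\alpha,i)$ to be a molecule is

$$
w_{\alpha i}=w'_{\alpha i}\cos\theta_F(|x_i-y_\alpha|),\qquad w'_{\alpha i}=\sin\theta_B(d_\alpha)\prod_{j\ne i}\sin\theta_F(|x_j-y_\alpha|).
$$

Note that $w'_{\alpha i}$ does not depend on $x_i$. With $\Psi_{\alpha i}=w_{\alpha i}\Psi$, the counting above and Eq. (24) give

$$
\sum_{\alpha,i}\|\Psi_{\alpha i}\|^2\ge N_B-Cn^{1/3}N,\qquad \sum_i\|\sigma_i\Psi\|^2\ge N_F-N_B-Cn^{1/3}N . \tag{25}
$$

**Energy.** In each sector, the only interaction between different groups is the boson repulsion, which we drop. We keep the kinetic energy of the free fermions and the center-of-mass energy of the molecules. We also keep the internal energy

$$
\sum_{\alpha\ {\rm isolated}}\mathcal K_{M_\alpha}+\big(H_{\rm crowd}+N_{B,\rm crowd}\big).
$$

Every term here is nonnegative, so the sum dominates the $\mathcal K_1$ terms of the molecules. By Eqs. (16) and (19), it also dominates $c\,\mathcal U-CN_Be^{-c\rho}$. Averaging these two bounds and using Eq. (6), we obtain

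$$
\sum_i\|\nabla_{x_i}(\sigma_i\Psi)\|^2+\frac12\sum_{\alpha,i}\|P_{\alpha i}\Psi_{\alpha i}\|^2+c\,\mathcal R\le\langle H\rangle+N_B+o(nN). \tag{26}
$$

Here $P_{\alpha i}$ is the momentum of the pair, and

$$
\mathcal R=\langle\mathcal U\rangle+\sum_{\alpha,i}\langle\Psi_{\alpha i},\mathcal K_1\Psi_{\alpha i}\rangle\ge0 .
$$

### C. Pauli blocking and the ground-state energy

We use the measure $d\mathsf k=L^2d^2k/(2\pi)^2$, for which $\int\psi_k^\dagger\psi_k\,d\mathsf k=N_F$.

**Free fermions.** Define

$$
\nu_\psi(k)=L^{-2}\sum_i\Big\|\int e^{-ik\cdot x_i}\sigma_i\Psi\,d^2x_i\Big\|^2 .
$$

At fixed boson positions this is the occupation of an orbital of norm at most one, so $\nu_\psi\le1$. The first term of Eq. (26) equals $\int k^2\nu_\psi\,d\mathsf k$. By Eq. (25), $\int\nu_\psi\,d\mathsf k\ge N_F-N_B-o(N)$.

**Molecules.** Let $f$ be the normalized restriction of $u$ to $r\le\rho$, and let $f_y=f(\cdot-y)$. We replace $u$ by $f$ in the definition of $t(y)$. This changes $\int\|t_k\Psi\|^2d\mathsf k$, and the first integral in Eq. (4), only by exponentially small amounts per particle. Indeed, the difference of the two operators is bounded in $L^2(d\mathsf k)$ by $N_B^{1/2}\|u-f\|$.

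The canonical relations give

$$
\{t(y),t^\dagger(y')\}=\delta(y-y')\,\psi(f_y)\psi^\dagger(f_y)+\langle f_y,f_{y'}\rangle\,\phi^\dagger(y')\phi(y).
$$

The kernel $\langle f_y,f_{y'}\rangle$ has operator norm $\|f\|_1^2\le C$. On states with $N_B$ bosons we thus have an approximate Pauli principle,

$$
t_k^\dagger t_k\le1+Cn . \tag{27}
$$

Let $\Pi$ project $x_i$ onto $f_{y_\alpha}$. At pair momentum $P$, it projects the relative motion onto $e^{-iP\cdot r/2}f(r)$. This orbital differs from the bound state by at most $C|P|+Ce^{-c\rho}$ in norm. Since $\mathcal K_1$ has gap 1,

$$
1-\Pi\le C(P^2+\mathcal K_1)+Ce^{-c\rho}. \tag{28}
$$

Define the amplitudes $a_{\alpha i}=\int f_{y_\alpha}(x_i)\Psi\,d^2x_i$. They satisfy

$$
\sum_{\alpha,i}\|a_{\alpha i}\|^2=\sum_\alpha\langle\hat n(f_{y_\alpha})\rangle\le N_B .
$$

Because $\theta_F=0$ on the support of $f$, the product $w'_{\alpha i}a_{\alpha i}$ is the corresponding amplitude of $\Psi_{\alpha i}$. Equations (25), (26) and (28), together with the upper bound on $\langle H\rangle$, then show that $\sum\|w'_{\alpha i}a_{\alpha i}\|^2\ge N_B-Cn^{1/3}N$. Using $(1-w')^2\le1-w'^2$, we conclude that

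$$
\sum_\alpha\langle1-\hat n(f_{y_\alpha})\rangle\le Cn^{1/3}N,\qquad \sum_{\alpha,i}\|(1-w'_{\alpha i})a_{\alpha i}\|^2\le Cn^{1/3}N . \tag{29}
$$

The occupation $\mathcal N_t$ is the momentum distribution of the amplitudes $a_{\alpha i}$ in the variable $y_\alpha$. Let $\nu_t$ be that of $w'_{\alpha i}a_{\alpha i}$. Equations (27) and (29) give

$$
\int|\mathcal N_t-\nu_t|\,d\mathsf k=o(N),\qquad \int(\nu_t-1)_+\,d\mathsf k=o(N),\qquad \int\nu_t\,d\mathsf k\ge N_B-o(N). \tag{30}
$$

Since $\Pi$ commutes with $P_{\alpha i}$, the second term of Eq. (26) is at least $\frac12\int k^2\nu_t\,d\mathsf k$.

**Filling the Fermi seas.** For $\nu\ge0$ and $\Theta_*=\Theta(k_*-|k|)$,

$$
\int k^2(\nu-\Theta_*)\,d\mathsf k\ge\int|k^2-k_*^2|\,|\nu-\Theta_*|\,d\mathsf k-2k_*^2\int(\nu-1)_+\,d\mathsf k+k_*^2\int(\nu-\Theta_*)\,d\mathsf k . \tag{31}
$$

Apply this to $(\nu_\psi,k_\psi)$ and to $(\nu_t,k_t)$. In both cases the last two terms are bounded below by $-o(nN)$. The two filled Fermi seas contribute $2\pi(n_F-n_B)^2L^2$ and $\pi n_B^2L^2$ to Eq. (26). This gives the lower bound in Eq. (3) and completes the proof of Theorem 2.

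## V. Fermi seas and the condensate

**Momentum distributions.** The upper and lower energy bounds agree to $o(nN)$. All the nonnegative remainders are therefore $o(nN)$. In particular,

$$
\langle\mathcal U\rangle=o(nN), \tag{32}
$$

and the first integral on the right of Eq. (31) is $o(nN)$ for both species.

Outside the shell $|k^2-k_*^2|\le\varepsilon n$, it follows that $\int|\nu-\Theta_*|\,d\mathsf k=o(N)$. The shell itself contributes at most $C\varepsilon N+o(N)$. Letting $\varepsilon\to0$ shows that both $\nu_\psi$ and $\nu_t$ are within $o(N)$ of their step functions in $L^1(d\mathsf k)$. Together with Eq. (30), this proves the first part of Eq. (4).

For the fermions, $1-\sigma_i$ is supported in an area of at most $\pi\ell_1^2N_B$. Since $\|\psi(g)\|=\|g\|$ for any orbital $g$,

$$
\big|\mathcal N_\psi(k)^{1/2}-\nu_\psi(k)^{1/2}\big|^2\le\pi\ell_1^2n_B .
$$

The integral of this bound over $|k|\le n^{1/8}$ with measure $d\mathsf k$ is $O(n^{1/4}\ell_1^2N)=o(N)$. The Cauchy-Schwarz inequality gives the second part of Eq. (4).

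**Condensate.** Removing a boson from a molecule leaves a fermion behind. We therefore split

$$
\phi_0\Psi=\frac1L\int d^2y\,\psi^\dagger(f_y)\,t(y)\Psi+\frac1L\int d^2y\,[1-\hat n(f_y)]\,\phi(y)\Psi , \tag{33}
$$

and project both terms onto configurations with all fermions in the box.

In the second term, the positions $y$ within $\rho$ of some fermion fill an area of at most $\pi\rho^2N$. At all other positions, the term containing $\hat n(f_y)$ vanishes. By the Cauchy-Schwarz inequality and Eqs. (29) and (32), the squared norm of the second term is at most

$$
2\pi\rho^2n\sum_\alpha\langle1-\hat n(f_{y_\alpha})\rangle+2\langle\mathcal U\rangle=o(nN).
$$

The first term of Eq. (33) equals $B/L$, where

$$
B=\int d\mathsf k\,\hat f(k)\,\psi_k^\dagger t_k\Psi,\qquad |\hat f|\le\|f\|_1\le C .
$$

It remains to prove $\|B\|=o(N)$. We divide the integral into three regions.

For $|k|\le k_\psi$, we move $\psi_k^\dagger$ to the right. The anticommutator $\{\psi_k^\dagger,t_k\}$ annihilates a boson in an orbital of norm at most $\|f\|_1/L$. Its action on $\Psi$ therefore has norm at most $C\sqrt n$. By Eqs. (27) and (4), this region contributes at most

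$$
C\int_{|k|\le k_\psi}\big[(1-\mathcal N_\psi)^{1/2}+\sqrt n\,\big]\,d\mathsf k=o(N).
$$

For any other region $\Omega$, we normal order the fermion operators in $\|B_\Omega\|^2$. The Plancherel and Cauchy-Schwarz inequalities give

$$
\|B_\Omega\|^2\le CN_B+C\iint_{\Omega\times\Omega}\|\psi_{k'}t_k\Psi\|^2\,d\mathsf k\,d\mathsf k' . \tag{34}
$$

The operators $\psi_{k'}$ and $t_k$ anticommute, and $\int t_k^\dagger t_k\,d\mathsf k\le N_B$.

For $k_\psi<|k|\le n^{1/8}$, the double integral is at most $N_B\int_\Omega\mathcal N_\psi\,d\mathsf k$. For $|k|>n^{1/8}$, it is at most $N_F\int_\Omega\mathcal N_t\,d\mathsf k$. Both are $o(N^2)$ by Eq. (4), and the term $CN_B$ is negligible as $L\to\infty$.

Thus $\|\phi_0\Psi\|^2=o(nN)$, that is, $n_0=o(n^2)$. This completes the proof of Theorem 3.

## VI. Conclusion

For every $\lambda\ne\lambda_c$, the fermion-rich part of the low-density phase diagram takes one of two forms. Above $\lambda_c$, the ground state has two Fermi seas to leading order, all the way to $n_B=n_F$. This boundary cannot be exceeded, since each molecule needs a fermion. Below $\lambda_c$, clusters lower the energy per particle by an amount that stays finite as $n\to0$. In neither case does the ground state change from two Fermi seas to a phase with hybridization of order $\epsilon_F$ at an intermediate density ratio.

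This establishes the molecular liquid proposed in Ref. [1] as the asymptotic ground state of a stable microscopic model, and it more than doubles the range of boson concentrations that the liquid occupies.

We offer an interpretation of the discrepancy, which is not used in the proofs. The mean-field boundary of Ref. [1] treats the polaron as an independent boson that condenses once the molecular Fermi energy exceeds the polaron gap. At strong binding, however, a low-energy boson consists of a molecule and a fermionic hole. Section V shows that a condensate at this order would require a partially occupied region in the fermion momentum distribution. Equation (31) shows that such a region costs energy of order $\epsilon_F$ per particle.

The results have several limitations. We have not computed $\lambda_c$, and the error terms are not optimized. The theorems allow a condensate smaller than order $n^2$, as well as weak pairing instabilities such as the $p$-wave pairing of Ref. [9]. They concern ground states, so they say nothing about metastable branches at $\lambda<\lambda_c$. They also do not locate the polaron-to-molecule transition at finite $\epsilon_B/\epsilon_F$. A natural next step is the logarithmic correction to Eq. (3), whose analogue for elementary fermions is known [19].

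## Appendix A: Bound on the exchange operator

We prove Eq. (13). Set $z=0$, $G=G_0$ and $X=\tau k^2$. Then $|G(k)|^2d^2k=e^{-X}dX\,d\varphi/2\pi$. The average over $\vartheta$ makes $\mathcal A$ diagonal in the angular momentum $l$. In sector $l$, the vector $G_{z'}-\omega G$ has radial part $G\,(J_l-\omega\delta_{l0})$, where the Bessel functions have argument $2\sqrt{X\ln(1/\omega)}$.

We need the standard integrals

$$
\int_0^1\omega^{j-1}J_0\,d\omega=\frac{e^{-X/j}}j,\qquad \int_0^1\omega^{j-1}J_0^2\,d\omega=\frac{e^{-2X/j}I_0(2X/j)}j . \tag{A1}
$$

**Sectors $l\ne0$.** The identity $\sum_lJ_l^2=1$ gives $J_l^2\le(1-J_0^2)/2\le1-J_0$. By the Cauchy-Schwarz inequality, $\mathcal A\le\kappa_1(e^X-1)$ in these sectors, with

$$
\kappa_1=\int_0^\infty\frac{e^{-X}dX}{e^X-1}\int_0^1\frac{1-J_0}{1+\omega}\,d\omega<\int_0^\infty e^{-2X}dX=\frac12 .
$$

**Sector $l=0$.** Write $J_0-\omega=(1-\omega)-(1-J_0)$. For any $g$,

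$$
|\langle G(J_0-\omega),g\rangle|^2\le\big[(1-\omega)^2+\Gamma(\omega)\big]\big[\,|\langle G,g\rangle|^2+\langle g,(e^X-1)g\rangle\big],
$$

where

$$
\Gamma(\omega)=\int_0^\infty\frac{e^{-X}(1-J_0)^2}{e^X-1}\,dX .
$$

Thus Eq. (13) holds in this sector with

$$
\kappa_0=4\ln2-\frac52+\int_0^1\frac{\Gamma(\omega)}{1+\omega}\,d\omega .
$$

On $[0,1]$ we have $(1+\omega)^{-1}\le1-\omega+\omega^2-\omega^3/2$. It therefore suffices to estimate the moments $\Gamma_j=\int_0^1\omega^{j-1}\Gamma\,d\omega$ for $j\le4$. Expand $e^{-X}/(e^X-1)=\sum_{m\ge2}e^{-mX}$ and use Eq. (A1). With $\beta=1/j$,

$$
\Gamma_j=\beta\sum_{m\ge2}b(m),\qquad b(m)=\frac1m-\frac2{m+\beta}+\frac1{\sqrt{m(m+4\beta)}} .
$$

The function $b$ is the Laplace transform of a nonnegative function and is therefore convex. Its tail integral is

$$
Y(a)=\int_a^\infty b(m)\,dm=2\ln\frac{2(a+\beta)}{a+\sqrt{a(a+4\beta)}} .
$$

The trapezoid and midpoint rules give

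$$
b(2)+\tfrac12b(3)+Y(3)\le j\,\Gamma_j\le b(2)+b(3)+Y(7/2).
$$

Table II evaluates these elementary expressions.

| $j$ | $b(2)$ | $b(3)$ | Tail | Bound |
|---|---|---|---|---|
| 1 | 0.12201 | 0.05155 | $Y(7/2)=0.08547$ | $\Gamma_1<0.2591$ |
| 2 | 0.05355 | 0.02010 | $Y(3)=0.03662$ | $\Gamma_2>0.0501$ |
| 3 | 0.03016 | 0.01068 | $Y(7/2)=0.01405$ | $\Gamma_3<0.0184$ |
| 4 | 0.01936 | 0.00662 | $Y(3)=0.01108$ | $\Gamma_4>0.0084$ |

*Table II. Bounds on the moments. Intermediate values are rounded to five decimals.*

Since $4\ln2-5/2<0.2726$,

$$
\kappa_0<0.2726+0.2591-0.0501+0.0184-0.0042=0.4958 .
$$

Equation (13) follows with $\kappa=\max(\kappa_0,\kappa_1)$.

## Appendix B: The zero-range limit

Write $U_\delta(r)=-g_\delta\Theta(\delta-|r|)/\pi\delta^2$. Matching the bound state at $|r|=\delta$ gives

$$
g_\delta^{-1}=|\ln\delta|/4\pi+{\rm const}+o(1).
$$

Griesemer and Hofacker [16, Theorem 1.1] prove norm-resolvent convergence to the contact Hamiltonian, at fixed particle number, for this scaling of the coupling. Their hypotheses are that the pair potentials are even, belong to $L^1\cap L^2$, and have a finite positive moment. These hold for the square well.

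The convergence persists when a bounded, translation-invariant potential is added. The center-of-mass motion makes the spectrum a half line, so its lower edge converges as well. Lemma 2 therefore holds at range $\delta$ up to an error that vanishes as $\delta\to0$, for fixed $M$, fixed $\rho$ and fixed bounded $W$.

In Sec. IV A, the potentials depend on the parameter $\tilde d$. At fixed $N_F$ and $L$, finitely many potentials suffice. Since $p>2$, there is a $d_*(N_F)$ below which the entire localization error of a boson, at most $C_\eta N_Fd_\alpha^{-2}$, is smaller than $d_\alpha^{-p}$. Above $d_*$, we round $\tilde d$ to a power of two, which only changes constants.

Finally, a fermion within $\delta$ of boson $\alpha$ is assigned to that boson unless $d_\alpha\le C_\eta\delta$. In the exceptional case, the attraction omitted for this boson is at most $N_Fg_\delta/\pi\delta^2$. This is smaller than $d_\alpha^{-p}$ for small $\delta$, which justifies Eq. (21).

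## Appendix C: Trial states

### 1. Upper bound in Eq. (3)

Fix a large integer $M$ and divide the box into cells of side $R=\sqrt{M/n}$. For large $L$, all particles fit into cells holding at most $\gamma M+2$ molecules and $(1-\gamma)M+2$ excess fermions each.

For each such filling, choose a normalized smooth function of the molecular and fermionic positions in the unit square, antisymmetric within each species. Coincidence sets have codimension two and hence zero capacity. We may therefore require the function to vanish near all coincidences and near the boundary, while its kinetic energy stays within 1 of the free Dirichlet minimum. By Weyl's law, this energy is at most

$$
\pi\gamma^2M^2+2\pi(1-\gamma)^2M^2+o(M^2).
$$

Scale the function to a cell. Multiply by one bound-state wave function per molecule, smoothly cut off at radius $\sqrt R$. Each molecule then has internal energy $-1+O(e^{-c\sqrt R})$, uniformly in $\delta$.

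Now symmetrize in the bosons and antisymmetrize in the fermions. Permutations that preserve the pairing reproduce the same function. For large $R$, different pairings have disjoint supports. Thus the energy is unchanged, and the same is true when the cells are combined.

All bosons are at least $c_MR$ apart. Since $p>2$, their repulsion is at most $C_MR^{-p}$ per cell, including the interaction between cells. Consequently,

$$
\frac E{L^2}\le-n_B+n^2\big[\pi\gamma^2+2\pi(1-\gamma)^2+o_M(1)\big]+C_Mn^{1+p/2},
$$

where $o_M(1)\to0$ as $M\to\infty$. Let $n\to0$ and then $M\to\infty$.

### 2. Positivity of $\lambda_c$

The trimer at $\lambda=0$ is known [8]. We include a variational argument that is uniform in $\delta$. For two bosons at positions $r_1,r_2$ relative to one fermion, the internal Hamiltonian at $\lambda=0$ is

$$
H_3=\sum_{a=1}^2\big[-2\Delta_a+U_\delta(r_a)\big]-2\nabla_1\cdot\nabla_2 .
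$$

Let $u_\delta$ be the two-body bound state and $\Psi_0=u_\delta(r_1)u_\delta(r_2)$. Then

$$
(H_3+2)\Psi_0=-2\nabla u_\delta(r_1)\cdot\nabla u_\delta(r_2).
$$

The right-hand side is orthogonal to $\Psi_0$ and has a nonzero limit away from the contacts. Adding a suitable small, smooth, symmetric function supported away from all coincidences therefore lowers the energy below $-2-c$, uniformly in $\delta$.

Next cut the state off logarithmically near $r_1=r_2$ and smoothly at large distances, and localize its center of mass. The cost can be made arbitrarily small, uniformly in $\delta$. This follows from Eq. (5) and dominated convergence, because $|u_\delta|\le C(1+|\ln r|)$ and $|\nabla u_\delta|\le C/r$, with uniform exponential decay at infinity.

The resulting state fits in a fixed box and has a bounded expectation of $|y_1-y_2|^{-p}$. Its energy stays below $-2$ for small $\lambda$, so $\lambda_c>0$.

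### 3. Energy below the threshold

For $\lambda<\lambda_c$, Eq. (2) provides a cluster of $m_B$ bosons and $m_F$ fermions in a fixed box, with energy at most $-m_B-c_0$ along a sequence $\delta\to0$.

If $0<\gamma<1$, we can form $\varepsilon N$ copies of this cluster and still have enough fermions to pair all remaining bosons. Here $\varepsilon>0$ depends only on $\gamma$ and on the cluster. Place each cluster, molecule and excess fermion in the central half of its own cell, of side proportional to $n^{-1/2}$. Confinement and repulsion between cells cost $O(n)$ per particle. Hence

$$
E\le-N_B-c_0\varepsilon N+CnN ,
$$

which completes the proof of Theorem 1.
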